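\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that self-contracted curves have finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve $\theta$ in a metric space is self-contracted if, for every $s$, the distance from $\theta(t)$ to $\theta(s)$ is nonincreasing in $t\leq s$. Stepanov and Teplitskaya proved that in a finite-dimensional normed space every bounded curve of this kind has finite length. We give a proof of about one page. The triangle inequality and Carath\'eodory's theorem show that the part of the curve after any of its points lies in a uniformly pointed cone with vertex at that point, and the classical width argument then applies. In dimension $n$ the length is at most $2^{(n+1)(n+4)}$ times the diameter, whatever the norm. The same proof covers nonsymmetric norms, with a constant that also depends on the asymmetry.
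\end{abstract}

\subjclass[2020]{Primary 53A04, 52A21; Secondary 37N40}

\maketitle

\section{Introduction}

Let $(E,d)$ be a metric space and $I\subset\R$ an interval. A map $\theta\colon I\to E$, continuous or not, is a \emph{self-contracted curve} if
\[
d(\theta(t_3),\theta(t_2))\leq d(\theta(t_3),\theta(t_1))\qquad\text{whenever } t_1\leq t_2\leq t_3 .
\]
The notion was introduced in~\cite{DLS} to study gradient orbits of convex functions, and it was shown there that bounded continuous self-contracted curves in the Euclidean plane have finite length. The result was extended to all Euclidean spaces $\R^n$ in~\cite{DDDL} and, for continuous curves, in~\cite{LMV}. Both papers build on an idea of Manselli and Pucci~\cite{MP}: the mean width of the part of the curve still to be traversed decreases at least in proportion to the distance travelled. Lemenant~\cite{Lem} adapted this argument to smooth strictly convex norms in the plane. The case of an arbitrary norm in an arbitrary finite dimension was settled by Stepanov and Teplitskaya~\cite{ST} in a different way. They partition the unit ball into cone-like pieces and run an induction over tuples of pieces, estimating nearly horizontal and nearly vertical segments separately.

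A second proof follows from the work of Zolotov~\cite{Zol} and of Lebedeva, Ohta and Zolotov~\cite{LOZ}. In~\cite{Zol}, a weighted sum of distances over a moving tuple of points, together with Ramsey's theorem for triples, shows that a bounded self-contracted curve of infinite length contains arbitrarily large sets with ``small rough angles''. In~\cite{LOZ}, an iterated application of Ramsey's theorem excludes such sets from a class of spaces that contains the finite-dimensional normed ones. This method, developed further in~\cite{DT}, applies to many metric spaces about which we have nothing to say.

Here we show that for normed spaces neither construction is needed, since the width argument works for every norm. Following~\cite{ST}, we deal with finite sequences $(A_1,\ldots,A_r)$ of points on the curve. The Euclidean proof in~\cite{DDDL} starts from the fact that the points at least as close to $A_{i+1}$ as to $A_i$ form a half-space. For other norms this fails badly: for the maximum norm in $\R^2$, the convex hull of this set may be the whole plane. We therefore make no use of bisectors. We observe instead that a nonnegative combination of the chords $A_i-A_j$, $j>i$, has norm at least that of its \emph{last} term. A combination with few terms thus admits only a bounded amount of cancellation, and by Carath\'eodory's theorem $n+1$ terms are all one has to consider. It follows that the chords lie in a uniformly pointed cone, and this is all that the width argument requires.

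The closest predecessor of our proof is~\cite[Section~3]{DDD}, where Daniilidis, Deville and Durand-Cartagena bound the length of so-called $\lambda$-curves in the Euclidean space $\R^n$ for $\lambda<1/n$. They too obtain a pointed cone from Carath\'eodory's theorem, and they too replace the mean width by a sum over a finite net of directions. Their cone comes from a bound on the angle between two chords, which general norms do not satisfy (see Remark~\ref{rm_angles}). What is new here, to our knowledge, is the estimate on several chords at once (Lemma~\ref{lm_chords}), the resulting cone for an arbitrary norm (Proposition~\ref{prop_cone}), and the explicit constant.

\section{Notation and preliminaries}

Throughout, $E$ is a real vector space of dimension $n\geq1$ with two norms. The first, $\|\cdot\|$, defines the self-contracted property and need not be symmetric. That is, we only assume that $\|x+y\|\leq\|x\|+\|y\|$, that $\|tx\|=t\|x\|$ for $t\geq 0$, and that $\|x\|>0$ for $x\neq0$, and we put $d(x,y):=\|y-x\|$. The second, $|\cdot|$, is an ordinary symmetric norm and is used to measure lengths and diameters. We write $|AB|:=|A-B|$, and we denote by $|\cdot|_*$ the norm dual to $|\cdot|$.

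Fix a number $\kappa\geq1$ such that
\begin{equation}\label{eq_kappa}
\|x\|\leq\|y\|\quad\text{implies}\quad |x|\leq\kappa|y|,
\end{equation}
and set
\[
q:=1+\kappa\geq 2 .
\]
One may always take for $\kappa$ the ratio of the maximum to the minimum of $\|\cdot\|$ on the sphere $\{|x|=1\}$. Two choices of $|\cdot|$ are of interest. The Euclidean norm of $E=\R^n$ gives the setting of~\cite{ST}. If $\|\cdot\|$ is symmetric, one may also take $|\cdot|=\|\cdot\|$, and then $\kappa=1$ and $q=2$.

A sequence $(A_1,\ldots,A_r)$ of points of $E$ is \emph{self-contracted} if
\begin{equation}\label{eq_sc}
\|A_j-A_k\|\leq\|A_i-A_k\|\qquad\text{whenever } i\leq j\leq k .
\end{equation}
Its length is $\ell(A_1,\ldots,A_r):=\sum_{i=1}^{r-1}|A_iA_{i+1}|$. The length $\ell(\theta)$ of a curve $\theta\colon I\to E$ is the supremum of $\ell(\theta(t_1),\ldots,\theta(t_r))$ over all finite increasing sequences $t_1<\dots<t_r$ in $I$.

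We use two textbook facts about convex sets in $E$; see~\cite[Sections~1.1 and~1.3]{Sch}. \emph{Carath\'eodory's theorem} says that every point of the convex hull $\conv S$ of a set $S\subset E$ is a convex combination of at most $n+1$ points of $S$. The \emph{separation theorem} says that for disjoint nonempty convex sets $U,K\subset E$ there is a nonzero linear functional $g$ with $\sup_U g\leq\inf_K g$.

\section{Main results}

With the Euclidean norm as $|\cdot|$, the next two statements are Theorems~3.1 and~3.2 of~\cite{ST}, including their extension to nonsymmetric norms, now with an explicit constant.

\begin{theorem}\label{th_polygonal}
Every self-contracted sequence $(A_1,\ldots,A_r)$ in $E$ satisfies
\[
\ell(A_1,\ldots,A_r)\leq C\,|A_1A_r|,\qquad\text{where } C:=(1+\kappa)^{(n+1)(n+4)} .
\]
\end{theorem}

\begin{theorem}\label{th_curve}
Let $I\subset\R$ be any interval, bounded or not, and let $\theta\colon I\to E$ be a self-contracted curve with bounded trace. Then $\ell(\theta)\leq C\diam\theta(I)$, with $C$ as in Theorem~\ref{th_polygonal}.
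\end{theorem}

\begin{proof}
For $t_1<\dots<t_r$ in $I$ the sequence $(\theta(t_1),\ldots,\theta(t_r))$ is self-contracted. By Theorem~\ref{th_polygonal} its length is at most $C|\theta(t_1)-\theta(t_r)|\leq C\diam\theta(I)$. Take the supremum.
\end{proof}

\begin{remark}
If $\|\cdot\|$ is symmetric and lengths are measured in $\|\cdot\|$ itself, then $C=2^{(n+1)(n+4)}$ depends on the dimension alone.
\end{remark}

We do not claim that this constant is optimal, but it has to grow at least exponentially.

\begin{example}
Let $\|\cdot\|=|\cdot|$ be the maximum norm on $\R^n$. Any two distinct points of $\{0,1\}^n$ are at distance $1$. Hence any enumeration of this set is a self-contracted sequence of length $2^n-1$ whose endpoints are at distance $1$.
\end{example}

Theorem~\ref{th_polygonal} is proved in the next two sections.

\section{The heart of the proof: pointed cones}

The following proposition says that all the points after $A_i$ lie in a pointed convex cone with vertex $A_i$, whose opening is controlled by $n$ and $\kappa$ only.

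\begin{proposition}\label{prop_cone}
Let $(A_1,\ldots,A_r)$ be self-contracted and let $i<r$. Then there is a linear functional $g$ with $|g|_*=1$ such that
\[
g(A_i-A_j)\geq q^{-(n+1)}|A_iA_j|\qquad\text{for all } j>i .
\]
\end{proposition}

We prove it in Section~\ref{sec_cones}. First we deduce the theorem from it, by the width argument of~\cite{MP,DDDL} with finitely many directions as in~\cite{DDD}.

\begin{proof}[Proof of Theorem~\ref{th_polygonal}]
Let $\varepsilon:=q^{-(n+2)}$. By Lemma~\ref{lm_net}, the dual unit sphere has an $\varepsilon$-net $F$ with
\[
\#F\leq(1+2/\varepsilon)^n\leq q^{n(n+4)} .
\]
For $f\in F$ and $1\leq i\leq r$ put
\[
h_i(f):=\max_{j\geq i}f(A_j-A_r),\qquad W_i:=\sum_{f\in F}h_i(f).
\]
Each $h_i(f)$ is nonincreasing in $i$, and $W_r=0$. By~\eqref{eq_sc} and~\eqref{eq_kappa} we have $|A_jA_r|\leq\kappa|A_1A_r|$ for all $j$, so $W_1\leq\kappa\,\#F\,|A_1A_r|$.

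Fix $i<r$, take $g$ from Proposition~\ref{prop_cone}, and choose $f\in F$ with $|f-g|_*\leq\varepsilon$. Let $j>i$. Again by~\eqref{eq_sc} and~\eqref{eq_kappa},
\[
|A_iA_{i+1}|\leq|A_iA_j|+|A_{i+1}A_j|\leq q\,|A_iA_j| .
\]
Since $q^{-(n+1)}\geq2\varepsilon$, we get
\[
f(A_i-A_j)\geq\bigl(q^{-(n+1)}-\varepsilon\bigr)|A_iA_j|\geq\varepsilon|A_iA_j|\geq\frac{\varepsilon}{q}\,|A_iA_{i+1}| .
\]
This holds for every $j>i$, so $h_i(f)-h_{i+1}(f)\geq(\varepsilon/q)|A_iA_{i+1}|$. The other elements of $F$ contribute nonnegative amounts to $W_i-W_{i+1}$, and therefore
\[
|A_iA_{i+1}|\leq\frac{q}{\varepsilon}\,(W_i-W_{i+1}).
\]
Summing over $i$ gives
\[
\ell(A_1,\ldots,A_r)\leq\frac q\varepsilon\,W_1\leq q^{n+3}\,\kappa\,q^{n(n+4)}|A_1A_r|\leq q^{(n+1)(n+4)}|A_1A_r| . \qedhere
\]
\end{proof}

\section{Construction of the cones}\label{sec_cones}

Fix a self-contracted sequence $(A_1,\ldots,A_r)$ and an index $i<r$, and denote the chords at $A_i$ by
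\[
w_j:=A_i-A_j,\qquad j>i .
\]

\begin{lemma}\label{lm_chords}
Let $z=\sum_{j>i}t_jw_j$, where all $t_j\geq0$ and at most $m$ of them are nonzero. Then
\[
\sum_{j>i}t_j|w_j|\leq(q^m-1)|z| .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. There is nothing to prove if all $t_j$ vanish, and in particular if $m=0$. Otherwise let $k$ be the largest index with $t_k>0$, and let $T:=\sum_j t_j$. Multiplying the identities $w_k=w_j+(A_j-A_k)$ by $t_j$ and adding them, we obtain
\[
Tw_k=z+\sum_{i<j<k}t_j(A_j-A_k).
\]
By~\eqref{eq_sc}, $\|A_j-A_k\|\leq\|w_k\|$ for $i<j<k$. The triangle inequality now gives $T\|w_k\|\leq\|z\|+(T-t_k)\|w_k\|$, that is,
\begin{equation}\label{eq_last}
\|t_kw_k\|\leq\|z\| .
\end{equation}
Hence $t_k|w_k|\leq\kappa|z|$ by~\eqref{eq_kappa}, and the vector $z':=z-t_kw_k$ satisfies $|z'|\leq q|z|$. The induction hypothesis, applied to $z'=\sum_{i<j<k}t_jw_j$, yields
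\[
\sum_{j>i}t_j|w_j|\leq\kappa|z|+(q^{m-1}-1)\,q|z|=(q^m-1)|z| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cone}]
If all the $w_j$ vanish, any $g$ with $|g|_*=1$ will do. Otherwise let
\[
K:=\conv\bigl\{w_j/|w_j|\colon j>i,\ w_j\neq0\bigr\}.
\]
By Carath\'eodory's theorem, every $z\in K$ can be written as $z=\sum_{j>i} t_jw_j$ with $t_j\geq0$, with $\sum_{j>i} t_j|w_j|=1$, and with at most $n+1$ nonzero coefficients. By Lemma~\ref{lm_chords}, $|z|\geq q^{-(n+1)}$. Thus $K$ is disjoint from the open ball $U:=\{x\colon|x|<q^{-(n+1)}\}$. The separation theorem provides a functional $g$, which we normalize by $|g|_*=1$, such that
\[
\inf_K g\geq\sup_U g=q^{-(n+1)} .
\]
In particular $g(w_j)\geq q^{-(n+1)}|w_j|$ for all $j>i$.
\end{proof}

This completes the proof of Theorem~\ref{th_polygonal}.

\begin{remark}\label{rm_angles}
For two chords, \eqref{eq_last} says that the Euclidean angle between them stays away from $\pi$; for smooth strictly convex planar norms such a bound is~\cite[Lemma~3.1]{Lem}. This alone does not give a pointed cone, as three coplanar unit vectors at angles $2\pi/3$ show. The criterion used in~\cite{DDD} asks that the cosines of all the angles be at least $-\lambda$ for some $\lambda<1/n$. It already fails for the maximum norm in $\R^2$: the sequence $(0,0)$, $(-1,0)$, $(2,3)$ is self-contracted, and the angle between the two chords at its first point has cosine $-2/\sqrt{13}<-1/2$. Inequality~\eqref{eq_last} is stronger than a bound on angles because it compares the last chord with all the earlier ones simultaneously.
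\end{remark}

\appendix

\section{An auxiliary lemma}

For completeness we recall the standard volume bound for nets.

\begin{lemma}\label{lm_net}
Let $S$ be the unit sphere of a symmetric norm on an $n$-dimensional space, and let $\varepsilon>0$. There is a set $F\subset S$ with $\#F\leq(1+2/\varepsilon)^n$ which is an $\varepsilon$-net, that is, every point of $S$ is within distance $\varepsilon$ of a point of $F$.
\end{lemma}

\begin{proof}
Suppose that the points of $F\subset S$ are at mutual distances greater than $\varepsilon$. The balls of radius $\varepsilon/2$ centered at them are disjoint and lie in the ball of radius $1+\varepsilon/2$ centered at the origin. Comparing volumes gives $\#F\leq(1+2/\varepsilon)^n$. Such a set of largest cardinality is an $\varepsilon$-net, since otherwise a point could be added to it.
\end{proof}

\end{document}
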